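# Shannon capacity and the Lovász number of generalized Mycielskians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csonka and Simonyi proved that the Mycielski construction increases the Shannon OR-capacity of every graph that attains its capacity in finite length. They also computed the effect of the construction on the complementary Lovász number. We extend both theorems to generalized Mycielskians with any number of levels. The capacity theorem holds under a weaker hypothesis, with a gain factor independent of the code length. The Lovász number is given exactly by Jacobi elliptic functions. We also construct a point of the asymptotic spectrum of graphs whose value on a graph does not determine its value on the Mycielskian.

## 1. Introduction

Graphs are finite and simple. In the OR-product $G\cdot H$, two pairs are adjacent if they are adjacent in at least one coordinate. The Shannon OR-capacity is
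$$C(G)=\sup_n\omega(G^n)^{1/n}.$$
We say that $G$ *attains its capacity* if the supremum is a maximum. We write $G\oplus H$ for the complete join, and $\bar\vartheta(G)$ for the Lovász number of the complement of $G$. We use the standard facts [S] that $C$ is monotone under homomorphisms and that
$$\omega\le C\le\chi,\qquad C(G^n)=C(G)^n,\qquad C(G\cdot H)\ge C(G)C(H),\qquad C(G\oplus H)\ge C(G)+C(H).$$

The generalized Mycielskian $M_r(G)$ has vertex set $(V(G)\times\{0,\dots,r-1\})\cup\{z\}$. Vertices $(v,i)$ and $(v',j)$ are adjacent if $vv'\in E(G)$ and either $i=j=0$ or $|i-j|=1$. The vertex $z$ is adjacent to every $(v,r-1)$. The usual Mycielskian is $M_2(G)$, and $M_r(K_2)=C_{2r+1}$.

### Previous results

Csonka and Simonyi [CS] proved that $C(M_2(G))>C(G)$ if $G$ attains its capacity. Bohman and Holzman [BH] had proved that $C(M_r(K_2))>2$ for every $r$. Zhu [Zh] improved their bound, using a construction also found by Day and Johnson [DJ]. All these proofs add a single word to a lifted product code. It is shown in [CS] that no construction of that form exists for $M_r(K_q)$ when $q,r\ge3$. To our knowledge, even $C(M_3(K_3))>3$ was open.

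Csonka and Simonyi also expressed $\bar\vartheta(M_2(G))$ as a function of $\bar\vartheta(G)$. For general $r$, Tardif [T] found such a formula for the fractional chromatic number $\chi_f$. Csonka [C] showed that Tardif's formula is an upper bound for the complementary fractional Haemers bound, and is exact for complete graphs.

The following questions are Problems 2, 4 and 5 of [CS]. The last is repeated in [C].

- Does $\bar\vartheta(G)$ determine $\bar\vartheta(M_r(G))$ for $r>2$?
- Is $C(M_r(G))>C(G)$ for all $G$ and $r$?
- Does $p(G)$ determine $p(M_2(G))$ for every spectral point $p$?

A *spectral point* [Zu] is a homomorphism-monotone graph parameter $p$ that is multiplicative under $\cdot$, is additive under $\oplus$, and has $p(K_1)=1$. Both $\bar\vartheta$ and $\chi_f$ are examples.

### New results

**Theorem 1.** For all $m,r\ge1$ there is $\eta=\eta(m,r)>0$ such that every graph $G$ with $\chi(G)\le m$ satisfies
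$$C(M_r(G))^n\ge(1+\eta)\,\omega(G^n)\qquad\text{for all }n\ge1.$$
In particular, if $G$ attains its capacity, then
$$C(M_r(G))>C(G)\qquad\text{for every }r\ge1.$$
More generally, this strict inequality holds if $G=G_1\oplus\dots\oplus G_s$, each $G_i$ attains its capacity, and $C(G)=\sum_iC(G_i)$.

Thus $C(M_r(K_q))>q$ for all $q$ and $r$. The last assertion goes beyond the hypothesis of [CS] even for $r=2$. For example, it covers $K_1\oplus C_5$. This graph does not attain its capacity $1+\sqrt5$, since no positive power of that number is an integer.

The Bohman–Holzman theorem says that a connected graph with an edge has capacity $2$ only if it is bipartite. Our method extends this to larger cliques. Two $q$-cliques differ by an *exchange* if they share $q-1$ vertices.

**Theorem 2.** Suppose the vertices of $H$ are covered by a family of $q$-cliques that is connected under exchanges. Then $C(H)=q$ if and only if $\chi(H)=q$.

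Next, let $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ be the Jacobi elliptic functions of modulus $\kappa$, and let $\mathbf K(\kappa)=\int_0^{\pi/2}(1-\kappa^2\sin^2\theta)^{-1/2}\,d\theta$.

**Theorem 3.** Let $G$ have at least one edge and let $r\ge1$. There is a unique $\kappa\in[0,1)$ with
$$\bar\vartheta(G)=1+\frac1{\operatorname{dn}\!\left(\frac{2\mathbf K(\kappa)}{2r+1},\kappa\right)},$$
and for this $\kappa$,
$$\bar\vartheta(M_r(G))=1+\frac1{\operatorname{cn}\!\left(\frac{2\mathbf K(\kappa)}{2r+1},\kappa\right)}.$$

For edgeless $G$ we trivially have $\bar\vartheta(M_r(G))=2$. The case $\kappa=0$ recovers Lovász's value $\bar\vartheta(C_{2r+1})=1+1/\cos\frac{\pi}{2r+1}$.

**Theorem 4.** There are a spectral point $p$, a graph $G$ and an integer $q$ such that $p(G)=p(K_q)$ but $p(M_2(G))<p(M_2(K_q))$.

Theorem 3 answers the first question affirmatively, and Theorem 4 answers the third negatively. Theorem 1 answers the second for all $r$ under the stated hypothesis on $G$. We do not settle it for arbitrary $G$, and we give no numerical estimate of $\eta$.

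## 2. The code construction

Theorems 1 and 2 both follow from the next proposition. Weights are extended multiplicatively to words and additively to sets.

**Proposition 5.** Let $H$ be a graph, let $z\in V(H)$, and let $\varphi_0,\dots,\varphi_k:[q]\to V(H)$ be maps such that:

1. $\varphi_0(a)\sim\varphi_0(b)$ for $a\ne b$;
2. $\varphi_j(a)\sim\varphi_{j-1}(b)$ for $a\ne b$ and $1\le j\le k$;
3. for every $a$, the vertex $z$ is adjacent to $\varphi_0(a)$ or to $\varphi_k(a)$.

Let $w:V(H)\to[0,\infty)$ satisfy $w(z)>0$ and $w(\varphi_j(a))=w_a$ for all $j,a$, where $\sum_aw_a=1$. Then some power of $H$ contains a clique of weight greater than $1$.

The proof is a descent from $k$ to $0$. Each step places copies of a clique along many intersecting lines in a product code. Because the lines overlap, deleting them from the code costs less than the copies contribute.

To keep different copies adjacent we use the classical two-player hat strategy: one player guesses that the hats agree, and the other that they differ. The following lemma decides which copy plays which part.

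**Lemma 6.** Let $N\ge1$ and $R=15N^2$. There is a map $\gamma:[R]\to[N]$ with the following property. For all $a,b\in[N]$ and every integer $\ell>R$, there are three consecutive integers $i\in[R]$, each satisfying
$$\gamma(i)=a\qquad\text{and}\qquad\bigl(\ell-i>R\ \text{ or }\ \gamma(\ell-i)=b\bigr).$$

*Proof.* On $[1,9N^2]$, repeat the sequence $1,1,1,2,2,2,\dots,N,N,N$. Divide the remaining $6N^2$ integers into $N$ intervals of length $6N$, and let $\gamma=b$ on the $b$-th interval.

If $\ell>R+3N$, take the triple of $a$'s in $[1,3N]$. Otherwise, consider the $6N$ consecutive integers $i$ for which $\ell-i$ lies in the $b$-th interval. They lie in $[1,6N^2+3N]\subseteq[1,9N^2]$, so they include a triple of $a$'s. ∎

### Proof of Proposition 5

For $u\in[q]^n$ put $u^{(j)}=(\varphi_j(u_1),\dots,\varphi_j(u_n))$ and $w(u)=\prod_iw_{u_i}$. The set $[q]^n$ has weight $1$. For distinct $u,u'\in[q]^n$ we have
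$$u^{(0)}\sim u'^{(0)},\qquad u^{(j)}\sim u'^{(j-1)}\quad(1\le j\le k).\tag{1}$$

A *$j$-configuration* consists of a clique $Q$ in some $H^n$ and a set $U\subseteq[q]^n$ such that:

- $w(Q)+w(U)>1$;
- for all $v\in Q$ and $u\in U$, the word $v$ is adjacent to $u^{(0)}$ or to $u^{(j)}$.

The pair $(\{z\},[q])$ is a $k$-configuration. A $0$-configuration gives the desired clique $Q\cup\{u^{(0)}:u\in U\}$. So it suffices to turn a $j$-configuration $(Q,U)$ with $j\ge1$ into a $(j-1)$-configuration.

If $w(U)=0$, take $(Q,\emptyset)$. Otherwise fix $u_*\in U$ with $w(u_*)>0$. For $v\in Q$ and $u\in U$, put $\tau(v,u)=0$ if $v\sim u^{(0)}$, and $\tau(v,u)=1$ otherwise. Thus $\tau(v,u)=1$ implies $v\sim u^{(j)}$.

**Step 1: an auxiliary graph.** Choose an integer $L\ge3$ with
$$1/L<w(Q)+w(U)-1.$$
Put $\Delta=L|U|$, $N=3\Delta^4$ and $R=15N^2$. Finite regular graphs of any degree at least $3$ and arbitrarily large girth exist [ES]. Taking a bipartite double cover gives a $\Delta$-regular bipartite graph of girth greater than $12R+9$.

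By König's theorem, we can properly colour its edges with the elements of $U\times[L]$. Split each vertex on one side into $L$ vertices, according to the second component of the edge colour. Call the new vertices *blocks*, and the vertices on the other side *hubs*. Label each edge by the first component of its colour.

The resulting graph $B$ has maximum degree at most $\Delta$ and girth greater than $12R+9$. For every $u\in U$, each block has exactly one edge labelled $u$, and each hub has exactly $L$. Let $E$ be the set of blocks.

For blocks $e,f$, let $\rho(e,f)$ be half their distance in $B$. If $0<\rho(e,f)\le R$, the shortest path from $e$ to $f$ is unique. Let $u(e,f)$ be the label of its first edge.

Colour the blocks greedily with $[N]$ so that distinct blocks with $\rho\le2$ get different colours. This is possible because $\Delta^2+\Delta^4<N$. Now orient every pair of blocks with $0<\rho(e,f)\le R$, using the map $\gamma$ of Lemma 6. If exactly one of the two blocks has colour $\gamma(\rho(e,f))$, direct the pair *towards* that block. Otherwise direct it arbitrarily.

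**Step 2: overlapping lines.** For a partial function $y$ from $E$ to $U$, let $A(y)$ be the set containing, for each block $f$ in the domain, the edge at $f$ labelled $y(f)$. The *load* of $y$ is the function that assigns to each hub its degree in $A(y)$.

Let $d$ be the load of the constant function $u_*$ on all blocks but one. Then $d\ge L-1$ at every hub. A *line* is a pair $(e,y)$, where $e\in E$ and $y:E\setminus\{e\}\to U$ has load $d$. Put
$$w(y)=\prod_{f\ne e}w(y(f)),\qquad W=\sum_{\text{lines }(e,y)}w(y).$$
We have $W>0$ by the choice of $u_*$.

The *span* of $(e,y)$ is the set of words in $([q]^n)^E$ that agree with $y$ outside block $e$. Let $D$ be the union of all spans.

The words of $D\setminus U^E$ have total weight at most $W(1-w(U))$. A word of $D\cap U^E$ has load $d$, except at one hub $h$, where its load is $d(h)+1\ge L$. Erasing the entry of any of the $d(h)+1$ blocks that contribute to $h$ gives a line. So the word lies in at least $L$ spans, and hence $w(D\cap U^E)\le Ww(U)/L\le W/L$. Therefore
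$$w(D)\le W\bigl(1-w(U)+1/L\bigr)<W\,w(Q).\tag{2}$$

**Step 3: the new words.** For $v\in Q$ and distinct blocks $e,f$, define
$$g_{v,e}(f)=\begin{cases}\tau(v,u(e,f))&\text{if }e\to f,\\ 1-\tau(v,u(e,f))&\text{if }f\to e,\\ 0&\text{if }\rho(e,f)>R.\end{cases}$$
For each $v\in Q$ and each line $(e,y)$, define a vertex $x(v,e,y)$ of $(H^n)^E$ as follows. In block $e$ it equals $v$. In a block $f\ne e$ it equals $y(f)^{(0)}$ if $g_{v,e}(f)=0$, and $y(f)^{(j)}$ if $g_{v,e}(f)=1$.

**Claim.** Distinct triples $(v,e,y)$ and $(v',e',y')$ give adjacent words.

*Proof.* Suppose not. Write $g=g_{v,e}$ and $g'=g_{v',e'}$, and let
$$S=\{f\in E\setminus\{e,e'\}:y(f)\ne y'(f)\}.$$
By (1),
$$\text{no }f\in S\text{ has }g(f)=g'(f)=0.\tag{3}$$
In particular, every $f\in S$ has $\rho(e,f)\le R$ or $\rho(e',f)\le R$.

Let $T$ be the subgraph of $B$ induced by the two balls of radius $2R+1$ about $e$ and $e'$. If these balls meet or are joined by an edge, both lie in the ball of radius $6R+4$ about $e$. By the girth condition, every ball of radius at most $6R+4$ induces a tree. So in all cases $T$ is a forest.

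The symmetric difference $Z=A(y)\triangle A(y')$ lies in $T$. Every hub has even degree in $Z$, since $y$ and $y'$ have the same load. Blocks in $S$ have degree $2$, and blocks outside $S\cup\{e,e'\}$ have degree $0$.

If $e=e'$, all degrees in the forest $Z$ are even, so $Z=\emptyset$ and $y=y'$. Then $v\ne v'$, and the words are adjacent in block $e$, a contradiction.

So $e\ne e'$. Then $e$ and $e'$ have degree $1$ in $Z$, and all other degrees are even. Hence $Z$ is a path from $e$ to $e'$. List its blocks in order as $e=f_0,f_1,\dots,f_\ell=e'$, so that $S=\{f_1,\dots,f_{\ell-1}\}$. The edge of $Z$ at $e$ has label $y'(e)$, and the edge at $e'$ has label $y(e')$.

Every path of length at most $2R$ from $e$ lies in the forest $T$. So for $1\le i\le\ell$ we have $\rho(e,f_i)\le R$ exactly when $i\le R$, and in that case $\rho(e,f_i)=i$ and $u(e,f_i)=y'(e)$. The symmetric statement holds at $e'$.

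Put $\sigma=\tau(v,y'(e))$ and $\sigma'=\tau(v',y(e'))$. If $g'(e)=\sigma$, the words are adjacent in block $e$. If $g(e')=\sigma'$, they are adjacent in block $e'$. Consequently
$$g'(e)\ne\sigma,\qquad g(e')\ne\sigma'.\tag{4}$$

Suppose $\ell\le R$. By symmetry assume $e\to e'$. Then $g(e')=\sigma$ and $g'(e)=1-\sigma'$. Now (4) says that both $\sigma=\sigma'$ and $\sigma\ne\sigma'$, a contradiction.

Suppose $\ell>R$. Then $g(e')=g'(e)=0$, so (4) gives $\sigma=\sigma'=1$. Let $a$ and $b$ be the colours of $e$ and $e'$, and take the three consecutive indices given by Lemma 6. The corresponding blocks lie in $S$ and have distinct colours. So one of them, $f_i$, has a colour other than $a$ and $b$.

Since $\gamma(i)=a$, we have $f_i\to e$, and therefore $g(f_i)=1-\sigma=0$. At the other end, either $\rho(e',f_i)>R$, or $\gamma(\ell-i)=b$ and so $f_i\to e'$. In both cases $g'(f_i)=0$. This contradicts (3) and proves the claim. ∎

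**Step 4: the new configuration.** By the claim, the words $x(v,e,y)$ are distinct and form a clique $Q'$ of weight $Ww(Q)$. Let $U'=([q]^n)^E\setminus D$. By (2), $w(Q')+w(U')>1$.

Take $x=x(v,e,y)\in Q'$ and $u\in U'$. Since $u$ is outside the span of $(e,y)$, it differs from $y$ in some block $f\ne e$. In that block $x$ equals $y(f)^{(0)}$ or $y(f)^{(j)}$. By (1), $x$ is adjacent to $u^{(0)}$ or to $u^{(j-1)}$, respectively. Thus $(Q',U')$ is a $(j-1)$-configuration, and Proposition 5 follows. ∎

## 3. Proofs of Theorems 1 and 2

Two vertex sets are *completely joined* if every vertex of one is adjacent to every vertex of the other. For a vertex set $X$, we write $C(X)$ for the capacity of the subgraph it induces, with $C(\emptyset)=0$.

**Lemma 7.** For all $m,r\ge1$ there is $\eta>0$ with the following property. Let $V(G)$ be partitioned into independent sets $I_1,\dots,I_m$, some possibly empty, and let $F$ be any graph. If the sets $X_a\subseteq I_a\times V(F)$ are pairwise completely joined in $G\cdot F$, then
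$$C(M_r(G)\cdot F)\ge(1+\eta)\sum_{a=1}^mC(X_a).$$

*Proof.* Given a probability vector $(w_a)$, weight $M_r(K_m)$ by $w(a,i)=w_a$ and $w(z)=1/m$. Apply Proposition 5 with $k=r-1$ and $\varphi_i(a)=(a,i)$. It gives an integer $n$ and a clique $Q$ in $M_r(K_m)^n$ with $w(Q)^{1/n}>1$.

For fixed $Q$, this quantity is continuous in $(w_a)$. By compactness of the simplex, there is $\eta=\eta(m,r)>0$ such that every $(w_a)$ admits some $n$ and $Q$ with $w(Q)\ge(1+\eta)^n$.

Now let $c=\sum_aC(X_a)$, which we may assume is positive, and take $w_a=C(X_a)/c$. To each vertex of $M_r(K_m)$ assign a vertex set in $M_r(G)\cdot F$ by
$$Y_{(a,i)}=\{((v,i),f):(v,f)\in X_a\},\qquad Y_z=\{z\}\times V(F).$$
Since $I_a$ is independent, every edge inside $X_a$ comes from the coordinate $F$. So $X_a$ maps homomorphically to each $Y_{(a,i)}$ and to $Y_z$. As $\max_aw_a\ge1/m$, we get $C(Y_x)\ge c\,w(x)$ for every vertex $x$ of $M_r(K_m)$.

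If $x\sim x'$ in $M_r(K_m)$, then $Y_x$ and $Y_{x'}$ are completely joined, by the hypothesis and the definition of $M_r(G)$. Hence the sets $Y_{x_1}\times\dots\times Y_{x_n}$, for $(x_1,\dots,x_n)\in Q$, are pairwise completely joined. Superadditivity and supermultiplicativity give
$$C(M_r(G)\cdot F)^n\ge c^nw(Q)\ge c^n(1+\eta)^n.\qquad∎$$

**Proof of Theorem 1.** Apply Lemma 7 with $F=G^{n-1}$, where $G^0=K_1$. Since $M_r(G)\cdot F$ is a subgraph of $M_r(G)^n$, we obtain
$$C(M_r(G))^n\ge(1+\eta)\sum_aC(X_a).\tag{5}$$
Partition a maximum clique of $G^n$ into sets $X_a$ according to the colour of the first letter. This proves the first two assertions.

For the last assertion, put $c_i=C(G_i)$ and $c=\sum_ic_i=C(G)$. Passing to a common multiple of the lengths, choose $k$ and cliques $Q_i$ in $G_i^k$ with $|Q_i|=c_i^k$.

Call $\pi\in[s]^n$ *good* if the symbol $\pi_1$ occurs in it at least $k$ times. For good $\pi$ and $v\in Q_{\pi_1}$, let $P_{\pi,v}$ be the set of words in $\prod_jV(G_{\pi_j})$ that spell $v$ at the first $k$ occurrences of $\pi_1$. These sets are pairwise completely joined in $G^n$, and the first letter is constant on each of them. Moreover,
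$$\sum_{v\in Q_{\pi_1}}C(P_{\pi,v})\ge\prod_{j=1}^nc_{\pi_j}.$$

Let $X_a$ be the union of the sets $P_{\pi,v}$ whose first letter has colour $a$. A random $\pi$ with independent entries of law $(c_i/c)_i$ is good with probability tending to $1$ as $n\to\infty$. Therefore
$$\sum_aC(X_a)\ge\sum_{\pi\text{ good}}\ \prod_jc_{\pi_j}=(1-o(1))\,c^n.$$
Since $\eta$ does not depend on $n$, inequality (5) for large $n$ gives $C(M_r(G))>c$. ∎

**Proof of Theorem 2.** If $\chi(H)=q$, then $q\le C(H)\le\chi(H)=q$.

Suppose $\chi(H)>q$. Label one clique of the family bijectively by $[q]$. Transport this labelling along sequences of exchanges, always giving the new vertex the label of the removed one. Consecutive labelled cliques then satisfy condition 2 of Proposition 5.

Every vertex can receive some label in this way. Choose one such label for each vertex. This is not a proper colouring, so some edge $zz'$ has the same label $a$ at both ends. Exchanges are reversible, so there is a chain of labelled cliques $\varphi_0,\dots,\varphi_k$ with $\varphi_0(a)=z$ and $\varphi_k(a)=z'$.

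Now $z$ is adjacent to $\varphi_k(a)$, and to $\varphi_0(b)$ for every $b\ne a$. Proposition 5 with all weights $1/q$ gives $\omega(H^n)>q^n$ for some $n$. ∎

As an application, let $K_{n/d}$ be the circular clique: its vertex set is $\mathbb Z_n$, and two vertices are adjacent if their circular distance is at least $d$.

**Corollary 8.** If $n/d>2$ is not an integer, then $C(K_{n/d})>\lfloor n/d\rfloor$.

*Proof.* Let $q=\lfloor n/d\rfloor$, so that $n\ge qd+1$. Start from the clique $\{x,x+d,\dots,x+(q-1)d\}$ and add $1$ to its elements one at a time, from last to first. Each step is an exchange, so Theorem 2 applies. In a proper $q$-colouring, exchanged vertices have the same colour. This would give $x$ and $x+1$ the same colour for all $x$, which is impossible. ∎

## 4. Proof of Theorem 3

We use two known descriptions of $\bar\vartheta(H)$ for a graph $H$ with an edge.

- [KMS] $1/(\bar\vartheta(H)-1)$ is the largest $c$ for which there are unit vectors $(x_v)_{v\in V(H)}$ with $\langle x_v,x_{v'}\rangle=-c$ on every edge.
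- [L, Theorem 6] $\bar\vartheta(H)-1$ is the maximum of $\lambda_{\max}(T)/|\lambda_{\min}(T)|$ over nonzero real symmetric matrices $T$ supported on the edges of $H$.

Put $\delta=1/(\bar\vartheta(G)-1)\in(0,1]$ and $h=2\mathbf K/(2r+1)<\mathbf K$. The quantity $\operatorname{dn}(h,\kappa)$ is continuous in $\kappa$ and equals $1$ at $\kappa=0$. It tends to $0$ as $\kappa\to1$, because $h\to\infty$, the function $\operatorname{dn}$ decreases on $[0,\mathbf K]$, and $\operatorname{dn}(u,\kappa)\to\operatorname{sech}u$ for fixed $u$. So we can fix $\kappa$ with $\operatorname{dn}h=\delta$. Put
$$c=\operatorname{cn}h\in(0,1),\qquad \Phi(u,u')=\operatorname{cn}u\operatorname{cn}u'+\delta\operatorname{sn}u\operatorname{sn}u'.$$

Jacobi's addition formula
$$\operatorname{cn}(u-u')=\operatorname{cn}u\operatorname{cn}u'+\operatorname{dn}(u-u')\operatorname{sn}u\operatorname{sn}u'$$
gives $\Phi(u,u\pm h)=c$. The reflection formulas give
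$$\Phi(u,2\mathbf K-u)=-\operatorname{cn}^2u+\delta\operatorname{sn}^2u.\tag{6}$$
We also need the implication
$$u,u'\in[0,2\mathbf K]\ \text{ and }\ \Phi(u,u')>c\quad\Longrightarrow\quad|u-u'|<h.\tag{7}$$
To see this, note that $(\operatorname{cn}u',\operatorname{sn}u')$ traverses the unit circle once in each period $4\mathbf K$, and $\Phi(u,u')$ is a nonzero linear form in this point. It therefore equals $c$ only at $u'\equiv u\pm h$. It is negative at $u'=u+2\mathbf K$, so it is at most $c$ on all of $[u+h,\,u-h+4\mathbf K]$. This proves (7).

**Upper bound.** We extend the two-level vector colouring of [CS]. Take unit vectors $b_v$ with $\langle b_v,b_{v'}\rangle=-\delta$ on the edges of $G$. Put $u_i=(r-i)h$ and
$$x_{(v,i)}=\bigl((-1)^i\operatorname{cn}u_i,\ (\operatorname{sn}u_i)\,b_v\bigr),\qquad x_z=\bigl((-1)^r,0\bigr).$$
These are unit vectors. Regard $z$ as level $r$. On an edge between levels $i$ and $i+1$, the inner product is $-\Phi(u_i,u_{i+1})=-c$. On an edge inside level $0$, it is $-\Phi(u_0,2\mathbf K-u_0)$ by (6). This also equals $-c$, because $2\mathbf K-u_0=u_0+h$. Hence $\bar\vartheta(M_r(G))\le1+1/c$.

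**Lower bound.** Suppose that unit vectors $x_{(v,i)},x_z$ have inner product $-c'$ on every edge of $M_r(G)$, where $c'>c$.

Choose a symmetric matrix $T$, supported on the edges of $G$, with $\lambda_{\max}(T)=1$ and $\lambda_{\min}(T)=-\delta$. Let $\xi$ be a unit vector with $T\xi=\xi$, and put $A=(T+\delta I)/(1+\delta)$. Then $A$ and $I-A$ are positive semidefinite, and
$$T=A-\delta(I-A),\qquad A\xi=\xi.$$
With $(e_v)$ the standard basis of $\mathbb R^{V(G)}$, define unit vectors
$$y_i=\sum_v\xi_v\,e_v\otimes x_{(v,i)}\quad(0\le i<r),\qquad y_r=\xi\otimes x_z.$$
Let $T$ and $A$ act on the first tensor factor. If $(i,j)=(0,0)$ or $j=i+1$, then
$$\langle y_i,Ty_j\rangle=-c'\langle\xi,T\xi\rangle=-c',$$
and so
$$c'=-\langle y_i,Ay_j\rangle+\delta\langle y_i,(I-A)y_j\rangle.\tag{8}$$

Define $s_i\in[0,\mathbf K]$ by $\operatorname{cn}^2s_i=\langle y_i,Ay_i\rangle$. Then $\operatorname{sn}^2s_i=\langle y_i,(I-A)y_i\rangle$ and $s_r=0$. Applying Cauchy–Schwarz to both terms of (8) gives $\Phi(s_i,s_{i+1})\ge c'>c$. For $i=j=0$, equations (6) and (8) give $\Phi(s_0,2\mathbf K-s_0)=c'>c$.

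By (7), we have $|s_i-s_{i+1}|<h$ for all $i<r$, and $2\mathbf K-2s_0<h$. Hence
$$2\mathbf K<2s_0+h<(2r+1)h=2\mathbf K,$$
a contradiction. Thus $\bar\vartheta(M_r(G))=1+1/c$.

Finally, this shows that $c$ is determined by $G$ and $r$. Since $\kappa^2=(1-\delta^2)/(1-c^2)$, the modulus is unique. ∎

## 5. Proof of Theorem 4

Logarithms are to base $2$. We use Vrana's interpolation theorem [V, Theorems 1.1 and 1.2], stated here for complementary graphs. For a spectral point $f$ and a probability distribution $P$ on $V(H)$, put
$$F_f(H,P)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log f\bigl(H^n[T^n_{P,\varepsilon}]\bigr),$$
where $T^n_{P,\varepsilon}$ is the set of words whose empirical distribution is within $\varepsilon$ of $P$. Then $F_f(H,\cdot)$ is concave and $\log f(H)=\max_PF_f(H,P)$. Moreover, every convex combination of such functions equals $F_p$ for some spectral point $p$.

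For $0<\lambda<1$ we therefore obtain a spectral point $p_\lambda$ with
$$\log p_\lambda(H)=\max_P\bigl[\lambda F_{\chi_f}(H,P)+(1-\lambda)F_{\bar\vartheta}(H,P)\bigr].$$
Since $\chi_f\ge\bar\vartheta$, we have $p_\lambda\ge\bar\vartheta$.

**Lemma 9.** Let $G$ be vertex-transitive with at least one edge. Put $x=\chi_f(G)$, $t=\bar\vartheta(G)$ and $s=2^{(1-\lambda)/\lambda}$. Then
$$p_\lambda(G)=x^\lambda t^{1-\lambda},\qquad p_\lambda(M_2(G))\le(x+s)^\lambda t^{1-\lambda}.$$

*Proof.* By concavity and symmetry, the uniform distribution maximizes both $F_{\chi_f}(G,\cdot)$ and $F_{\bar\vartheta}(G,\cdot)$. This gives the equality.

Let $P$ be a distribution on $V(M_2(G))$, and let $\pi$ be the mass of level $1$. Take an optimal fractional colouring of $G$ and replace each independent set $I$ by $I\times\{0,1\}$. Add the whole of level $1$ with weight $s-1$, and $\{z\}$ with weight $1$. The total weight is $x+s$. Vertices on level $1$ are covered with weight at least $s$, and all others with weight at least $1$. Taking products of these independent sets gives
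$$F_{\chi_f}(M_2(G),P)\le\log(x+s)-\pi\log s.\tag{9}$$

By Lovász's definition of $\bar\vartheta$, there are unit vectors $b$ and $(o_v)$ with $o_v\perp o_{v'}$ on the edges of $G$ and $\langle b,o_v\rangle^2\ge1/t$. Assign
$$(v,0)\mapsto(o_v,o_v)/\sqrt2,\qquad(v,1)\mapsto(o_v,0),\qquad z\mapsto(0,b).$$
Adjacent vertices of $M_2(G)$ receive orthogonal unit vectors. Their squared inner products with $(b,b)/\sqrt2$ are at least $1/t$, $1/(2t)$ and $1/2\ge1/t$, respectively. Taking tensor products gives
$$F_{\bar\vartheta}(M_2(G),P)\le\log t+\pi.\tag{10}$$
Add $\lambda$ times (9) to $1-\lambda$ times (10). The terms in $\pi$ cancel by the choice of $s$. ∎

Next we bound $p_\lambda(M_2(K_q))$ from below, for $q\ge2$. Write $\bar\vartheta(M_2(K_q))=q+\varepsilon$. Since $\omega\le\bar\vartheta\le\chi$, we have $0\le\varepsilon\le1$. By [CS], the number $q+\varepsilon$ is a root of
$$X^3+(q-3)X^2+(3-2q-q^2)X-q^3+5q^2-3q-1.$$
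Substituting gives
$$1=\varepsilon^3+(4q-3)\varepsilon^2+(4q^2-8q+3)\varepsilon\le4q^2\varepsilon.$$
Hence, for every $\lambda$,
$$p_\lambda(M_2(K_q))\ge q+\frac1{4q^2}.\tag{11}$$

Let $n$ be divisible by $4$, and let $G$ be the vertex-transitive graph on $\{\pm1\}^n$ in which orthogonal vectors are adjacent. Put $x=\chi_f(G)$ and $t=\bar\vartheta(G)$. The unit vectors $o_v=v\otimes v/n$ and $b=n^{-1/2}\sum_ie_i\otimes e_i$ show that $t\le n$. Frankl and Rödl [FR] proved that independent sets in $G$ have size at most $(2-\varepsilon_0)^n$, for an absolute constant $\varepsilon_0>0$. So $x$ grows exponentially in $n$.

Put $q=\lceil x^{1/4}\rceil$, and define $\lambda$ by $x^\lambda t^{1-\lambda}=q$. As $n\to\infty$, we have $\lambda\to1/4$ and $s\to8$. Lemma 9 gives $p_\lambda(G)=q=p_\lambda(K_q)$ and
$$p_\lambda(M_2(G))\le q(1+s/x)=q+O(q^{-3}).$$
For large $n$ this is smaller than the right side of (11). Fix such an $n$ and take $p=p_\lambda$. ∎

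## References

[BH] T. Bohman and R. Holzman, A nontrivial lower bound on the Shannon capacities of the complements of odd cycles, *IEEE Trans. Inform. Theory* 49 (2003).

[C] B. Csonka, The fractional Haemers bound of the Mycielski construction, arXiv:2507.09811.

[CS] B. Csonka and G. Simonyi, Shannon capacity, Lovász theta number and the Mycielski construction, *IEEE Trans. Inform. Theory* (2024); arXiv:2312.09224.

[DJ] A. N. Day and J. R. Johnson, Multicolour Ramsey numbers of odd cycles, *J. Combin. Theory Ser. B* 124 (2017).

[ES] P. Erdős and H. Sachs, Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl, *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 12 (1963).

[FR] P. Frankl and V. Rödl, Forbidden intersections, *Trans. Amer. Math. Soc.* 300 (1987).

[KMS] D. Karger, R. Motwani and M. Sudan, Approximate graph coloring by semidefinite programming, *J. ACM* 45 (1998).

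[L] L. Lovász, On the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979).

[S] C. E. Shannon, The zero error capacity of a noisy channel, *IRE Trans. Inform. Theory* 2 (1956).

[T] C. Tardif, Fractional chromatic numbers of cones over graphs, *J. Graph Theory* 38 (2001).

[V] P. Vrana, Probabilistic refinement of the asymptotic spectrum of graphs, *Combinatorica* 41 (2021); arXiv:1903.01857.

[Zh] D. G. Zhu, An improved lower bound on the Shannon capacities of complements of odd cycles, arXiv:2402.10025.

[Zu] J. Zuiddam, The asymptotic spectrum of graphs and the Shannon capacity, *Combinatorica* 39 (2019); arXiv:1807.00169.
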